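\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ke}{\mathcal E}
\newcommand{\ko}{\mathcal O}
\newcommand{\kx}{\mathcal X}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Db}{\mathbf{D^b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

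\title[Autoequivalences in dimension $4k+1$]{Spherical objects and
autoequivalences of Calabi--Yau manifolds of dimension $4k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Spherical twists \cite{ST} and $\IP$-twists \cite{HT} show that a
projective manifold $X$ with trivial canonical bundle usually has many
derived autoequivalences. Upper bounds for the group $\Aut\Db(X)$ are
harder to come by. The general one is that an autoequivalence acts on
topological K-theory by a Hodge isometry. There are two reasons to
expect further restrictions.

$\bullet$ For a K3 surface only half of the Hodge isometries occur.
Those which preserve a natural orientation are realized
\cite{HLOY,Pl}, and the others are not. The latter was predicted by
Szendr\H{o}i \cite{Sz} and proved by Huybrechts, Macr\`i and Stellari
\cite{HMS}.

$\bullet$ Under mirror symmetry, monodromy transformations give rise to
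autoequivalences. In odd dimension a monodromy group need not be the
whole symplectic group. For hypersurfaces of odd degree it is the
stabilizer of a quadratic form with values in $\IZ/2$, see \cite{Be}.

\smallskip

We show that in dimension $4k+1$ there is always a restriction of the
second kind on the derived category, and that for a family of examples
in each of these dimensions it is the only one. Write $K(X)$ for the
Grothendieck group of \emph{topological} complex vector bundles and
$\chi$ for its Euler form, which is alternating in odd dimension.

\begin{main}
Let $n=4k+1\geq5$.

{\rm i)} Let $X$ be a projective manifold of dimension $n$ with trivial
canonical bundle. There is a quadratic refinement $q:K(X)\to\IZ/2$ of
$\chi$ with
$$\dim\Ext^*(\ke,\ke)\equiv2\,q([\ke])\pmod 4$$
for all $\ke\in\Db(X)$. As a consequence, some Hodge isometries of
$K(X)$ are not induced by any autoequivalence.

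{\rm ii)} Let $X$ be a very general Calabi--Yau Weierstrass fibration
over the blow-up of $\IP^{4k}$ in a point. Then $X$ is simply connected
with holonomy ${\rm SU}(n)$, and the image of $\Aut\Db(X)$ in
${\rm GL}(H^*(X,\IQ))$ is exactly
$$\Sp(K(X),q)\times\{\pm1\}.$$
The first factor is the stabilizer of $q$ in
$\Sp(K(X))\cong\Sp(16k,\IZ)$ and the second acts on the odd cohomology.
A primitive class $a\in K(X)$ is the class of a spherical object if and
only if $q(a)=1$.
\end{main}

Part i) consists of Theorem \ref{index} and Corollary \ref{notall}, and
part ii) is Theorem \ref{image}. The last assertion is an analogue of
Kuleshov's existence theorem for spherical bundles on K3 surfaces
\cite{Ku}. We also exclude spherical objects on many products
(Proposition \ref{products}), in line with the idea of \cite{HT} that
they belong with the holonomy group ${\rm SU}(n)$.

The function $q$ itself is not new. It is a mod $2$ index in the sense
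of Atiyah and Singer \cite{AS}, and was introduced for spin
ten-manifolds by Witten \cite{Wi}, see also \cite{DMW}. For holomorphic
bundles, the relation between mod $2$ indices and semi-characteristics
goes back to \cite{At,AR}, and \cite{Ke} treats deformation invariance
algebraically. What we add is the formula for arbitrary complexes, its
use as an obstruction for equivalences and spherical objects, and the
proof that this obstruction can be the only one. That proof uses
Janssen's theorem on vanishing lattices \cite{Ja} in the way Beauville
\cite{Be} does. Another characteristic number, the signature, has
recently been applied to derived equivalences by Abuaf \cite{Ab}.

These results fall short of a description of $\Aut\Db(X)$ itself. They
say nothing about the kernel of the action on cohomology, and they give
no upper bound in other dimensions, in particular none for
hyperk\"ahler manifolds.

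\section{A quadratic form}

In this section $X$ is a connected complex projective manifold of
dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$.
All functors are derived. The class of $\ke\in\Db(X)$ in $K(X)$ is
written $[\ke]$, and
$$\chi(a,b)=\int_X\ch(a^\vee)\ch(b)\,{\rm td}(X)\in\IZ.$$
The twist in a spherical object of class $\delta$ acts on $K(X)$ by
$$T_\delta(a)=a-\chi(\delta,a)\,\delta,$$
and acts trivially on the odd rational cohomology.

\begin{definition}
Let $n$ be odd. The semi-characteristic of $\ke\in\Db(X)$ is
$$\sigma(\ke):=\tfrac12\dim\Ext^*(\ke,\ke)
=\sum_{i\ {\rm even}}\dim\Ext^i(\ke,\ke)\ \in\ \IZ/2.$$
\end{definition}

The two expressions agree by Serre duality. Clearly $\sigma$ is
preserved by all equivalences, and spherical objects have $\sigma=1$.

\begin{remark}
The role of the dimension can already be seen in
\cite[Prop.\ 1.4]{HT}. Let $\ke$ be a $\IP^r$-object on a fibre of a
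smooth family over a curve, and let $j$ be the inclusion of this fibre
into the total space, which has dimension $2r+1$. The exact sequence
used there shows that $\Ext^*(j_*\ke,j_*\ke)$ has dimension $2$ if $\ke$
is obstructed to first order, and dimension $2r+2$ otherwise. The two
numbers agree modulo $4$ exactly when $2r+1\equiv1\pmod4$.
\end{remark}

Assume now that $n=4k+1$. Choose a K\"ahler metric and the spin
structure given by the square root $\ko_X$ of $\omega_X$. We recall the
following facts about spin manifolds of real dimension $8k+2$, see
\cite{AS,At,AR}.

(a) If $R$ is a real vector bundle with an orthogonal connection and
$D^+_R$ is the half Dirac operator coupled to $R\otimes\IC$, then
$$\alpha(R):=\dim_\IC\ker D^+_R\ \in\ \IZ/2$$
depends only on the topological bundle $R$.

(b) Complex conjugation exchanges the two half spinor bundles. Hence, if
$W_\IR$ is the real bundle underlying a complex bundle $W$, then
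$\alpha(W_\IR)$ is the parity of the ordinary index
$\int_X\ch(W)\,{\rm td}(X)$.

(c) If the connection on $R\otimes\IC$ is the Chern connection of a
holomorphic structure, then $D^+_R$ is a multiple of
$\bar\partial+\bar\partial^*$, so its kernel is
$H^{\rm even}(X,R\otimes\IC)$.

For a topological complex bundle $V$ choose a hermitian metric, let
$\Herm V$ be the real bundle of self-adjoint endomorphisms, and put
$$q(V):=\alpha(\Herm V).$$
Since $\Herm(V\oplus W)\cong\Herm V\oplus\Herm W\oplus\Hom(V,W)_\IR$,
fact (b) gives
$$q(V\oplus W)=q(V)+q(W)+\chi(V,W).$$
As $\chi$ is alternating, $q(V\oplus U\oplus U)=q(V)$ for every $U$.
Therefore $q([V]-[W]):=q(V\oplus W)$ is a well defined function on
$K(X)$, and
\begin{equation}\label{quadratic}
q(a+b)=q(a)+q(b)+\chi(a,b),\qquad q(a+2b)=q(a).
\end{equation}

\begin{theorem}\label{index}
If $n=4k+1$, then $\sigma(\ke)=q([\ke])$ for every $\ke\in\Db(X)$.
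\end{theorem}

The passage from bundles to complexes rests on a piece of linear algebra
familiar from \cite{LMP}.

\begin{lemma}\label{linear}
Let $n=4k+1$ and let $(C,d)$ be a complex of $\IC$-vector spaces of
finite total dimension. Suppose there are perfect pairings
$C^i\times C^{n-i}\to\IC$ with
$$\langle x,y\rangle=\langle y,x\rangle,\qquad
\langle dx,y\rangle+(-1)^{\deg x}\langle x,dy\rangle=0.$$
Then the induced pairing on $H^*(C)$ is perfect and
$\dim H^*(C)\equiv\dim C\pmod4$.
\end{lemma}

\begin{proof}
The first assertion holds because $C$ is isomorphic to a shift of its
dual complex. Let $r_i$ be the rank of $d:C^i\to C^{i+1}$. By
adjointness $r_i=r_{4k-i}$. The middle rank $r_{2k}$ is the rank of the
bilinear form $\langle dx,y\rangle$ on $C^{2k}$. This form is
skew-symmetric, for
$\langle dx,y\rangle=-\langle x,dy\rangle=-\langle dy,x\rangle$.
Hence $r_{2k}$ is even, and so is $\sum r_i$. Finally
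$\dim C-\dim H^*(C)=2\sum r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
For a holomorphic vector bundle $V$ the assertion is (c), because
$\Herm V\otimes\IC=\End V$.

In general, represent $\ke$ by a bounded complex $(V^\bullet,d)$ of
vector bundles and let $V:=\bigoplus V^i$ be the underlying ungraded
bundle. Then $[\ke]\equiv[V]$ modulo $2K(X)$, so
$q([\ke])=q(V)=\sigma(V)$. It remains to prove $\sigma(\ke)=\sigma(V)$.

The Dolbeault complex
$$A=\bigoplus_{p,l}A^{0,l}(X,\End^p(V^\bullet)),\qquad
D=\bar\partial+[d,\ \cdot\ ],$$
is a differential graded algebra with cohomology $\Ext^*(\ke,\ke)$. Its
filtration $F$ by the degree $p$ is finite and multiplicative. We obtain
a spectral sequence of algebras
$$E_1^{p,l}=H^l(X,\End^p(V^\bullet))\ \Rightarrow\ \Ext^{p+l}(\ke,\ke),$$
whose first page has the same total dimension as $\Ext^*(V,V)$.

Define $\tau:A\to\IC$ by $\tau(x)=\int_X\Omega\wedge{\rm str}(x)$ on the
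summand $(p,l)=(0,n)$ and by zero on the others. Then $\tau$ vanishes on
$F^1A$ and on graded commutators. By Stokes' theorem it therefore
vanishes on the image of $D$. So it induces on each page a functional
$\tau_r$, supported on $E_r^{0,n}$, which vanishes on graded commutators
and on the image of $d_r$. Put $\langle x,y\rangle:=\tau_r(xy)$. This
pairing is symmetric, since $i(n-i)$ is even for all $i$. It satisfies
the second identity of Lemma \ref{linear}, since $d_r$ is a derivation.
On $E_1$ it is perfect by Serre duality.

By Lemma \ref{linear} and induction, the pairing is perfect on every
page and $\dim E_{r+1}\equiv\dim E_r\pmod4$. Hence
$\dim E_\infty\equiv\dim E_1\pmod4$, as required.
\end{proof}

\begin{corollary}\label{invariance}
Let $n=4k+1$.

{\rm i)} Every equivalence $\Phi:\Db(X)\to\Db(Y)$ with $Y$ smooth and
projective satisfies $q([\Phi\ke])=q([\ke])$ for all $\ke$.

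{\rm ii)} A spherical object has $q([\ke])=1$. In particular, its class
is not divisible by $2$ in $K(X)$.
\end{corollary}

\begin{proof}
The partner $Y$ also has dimension $n$ and trivial canonical bundle, so
both parts follow from Theorem \ref{index} and (\ref{quadratic}).
\end{proof}

For a point $x\in X$ consider the transvection
$$t:K(X)\to K(X),\qquad t(a)=a-{\rm rk}(a)\,[\ko_x].$$
It preserves $\chi$ and the subgroup of algebraic classes. Extended by
the identity on the odd cohomology, it also preserves each space
$\bigoplus_{i-j=l}H^{i,j}(X)$. So $t$ is a Hodge isometry.

\begin{corollary}\label{notall}
If $n=4k+1\geq5$, then no autoequivalence induces $t$.
\end{corollary}

\begin{proof}
We have $\dim\Ext^*(\ko_x,\ko_x)=2^n$, so $q([\ko_x])=0$. Hence
(\ref{quadratic}) gives $q(t[\ko_X])=q([\ko_X])+1$, which is excluded by
Corollary \ref{invariance}.
\end{proof}

\begin{examples}
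Both obstructions disappear in dimension three. A general quintic
threefold contains a line $\ell$ and a smooth conic $C$, both with
normal bundle $\ko(-1)^{\oplus2}$, see \cite{Ka}. Line bundles on these
curves are spherical.

i) The class of the line bundle of degree $-1$ on $C$ is twice the class
of $\ko_\ell(-1)$. So a spherical class can be divisible by $2$.

ii) The spherical object $T_{\ko_C}T_{\ko_\ell}^{-2}(\ko_X)$ has class
$$[\ko_X]-2[\ko_\ell]+[\ko_C]=[\ko_X]-[\ko_x]=t[\ko_X].$$
\end{examples}

Once spherical objects are known to have non-zero Chern character,
Hochschild cohomology can be used to rule them out. Beckmann argues in
this way on hyperk\"ahler manifolds in the appendix of \cite{Bk}. Here
is the version for products.

\begin{proposition}\label{products}
Let $X=X_1\times X_2$ with both factors of positive dimension. Suppose
that $n$ is even, or that $n=4k+1$ and $H^*(X,\IZ)$ has no $2$-torsion.
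Then $\Db(X)$ contains no spherical object.
\end{proposition}

\begin{proof}
Suppose $\ke$ is spherical. We claim that $\ch(\ke)\neq0$. For even $n$
this follows from $\chi(\ke,\ke)=2$. In the other case the
Atiyah--Hirzebruch spectral sequence shows that torsion classes in
$K(X)$ have odd order. They are thus divisible by $2$, whereas $[\ke]$
is not.

Evaluation on $\ke$ is a ring homomorphism
$HH^*(X)\to\Ext^*(\ke,\ke)$, $\nu\mapsto\nu_\ke$. The functional
$\nu\mapsto{\rm tr}(\nu_\ke)$ on $HH^n(X)$ corresponds to $\ch(\ke)$
under $HH^n(X)^*\cong HH_0(X)\cong\bigoplus H^{p,p}(X)$, see \cite{Ca}.
Write $n_i=\dim X_i$, with $n_1\geq n_2$. The K\"unneth decomposition
$$HH^n(X)=\bigoplus_iHH^{n_1-i}(X_1)\otimes HH^{n_2+i}(X_2)$$
is dual to the decomposition of $\bigoplus H^{p,p}(X)$ by the difference
of the two Hodge degrees on $X_1$. Complex conjugation fixes $\ch(\ke)$
and exchanges the summands $i$ and $-i$. So there is a product
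$\nu_1\otimes\nu_2$ with $i\geq0$ which acts non-trivially on $\ke$.

Then $\nu_2$ acts non-trivially, and $n_2\leq\deg\nu_2\leq2n_2\leq n$.
Since $\ke$ is spherical, $\deg\nu_2=2n_2=n$. But by Serre duality the
line $HH^{2n_2}(X_2)$ is spanned by a product of two classes of degree
$n_2$. Hence $\Ext^{n_2}(\ke,\ke)\neq0$, a contradiction.
\end{proof}

\section{The action on cohomology}

We now show that $q$ can be the only obstruction. First we give a
criterion in terms of spherical classes, and then we check it for
certain elliptic fibrations.

Let $\Lambda$ be a lattice with a unimodular alternating form. For a
quadratic refinement $q:\Lambda\to\IZ/2$ let $\Sp(\Lambda,q)$ be its
stabilizer in $\Sp(\Lambda)$. For $\Delta\subset\Lambda$ let
$\Gamma_\Delta$ be the group generated by the transvections $T_\delta$,
$\delta\in\Delta$. Six vectors form an \emph{$E_6$ modulo $2$} if
joining the pairs with odd product yields the Dynkin diagram $E_6$. We
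use the following result of Janssen \cite{Ja}, in the form given in
\cite{Be}.

\begin{theorem}[Janssen]\label{janssen}
Suppose that $\Delta$ generates $\Lambda$, is a single
$\Gamma_\Delta$-orbit, contains two vectors with product $1$, and
contains an $E_6$ modulo $2$. If $q$ is a quadratic refinement with
$q(\delta)=1$ for all $\delta\in\Delta$, then
$\Gamma_\Delta=\Sp(\Lambda,q)$.
\end{theorem}

\begin{definition}
An element of $K(X)$ is a spherical class if it is the class of a
spherical object. Two spherical classes are linked if they can be joined
by a finite sequence of spherical classes in which consecutive members
have $\chi=\pm1$.
\end{definition}

\begin{proposition}\label{criterion}
Let $X$ be a projective manifold of dimension $4k+1$ with trivial
canonical bundle and torsion free cohomology. Suppose that the set
$\Delta$ of spherical classes linked to a given one generates $K(X)$ and
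contains an $E_6$ modulo $2$.

{\rm i)} The image of $\Aut\Db(X)$ in $\Sp(K(X))$ is $\Sp(K(X),q)$, and
it is generated by spherical twists.

{\rm ii)} A primitive class $a$ is spherical if and only if $q(a)=1$.
\end{proposition}

\begin{proof}
As the cohomology is torsion free, $K(X)$ is a lattice and $\chi$ is
unimodular. Since $\Delta$ generates, every class is the class of an
object. So Corollary \ref{invariance} shows that the image is contained
in $\Sp(K(X),q)$, and also that $q=1$ on $\Delta$.

For $\delta\in\Delta$, the transvection $T_\delta$ comes from an
autoequivalence and therefore permutes the linkage classes. It fixes
$\delta$, so it preserves $\Delta$. If $\delta,\delta'\in\Delta$ have
$\chi(\delta,\delta')=\pm1$, then $T_\delta$ and $T_{\delta'}$ generate
${\rm SL}(2,\IZ)$ on $\IZ\delta\oplus\IZ\delta'$, and some product of
them sends $\delta$ to $\delta'$. Hence $\Delta$ is a single
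$\Gamma_\Delta$-orbit. It has more than one element, so it contains a
pair with product $1$. Now Theorem \ref{janssen} proves i).

For ii) it is enough to know that $\Sp(K(X),q)$ is transitive on the
primitive vectors with $q=1$. Modulo $2$ this is Witt's theorem,
combined with the surjectivity of $\Sp(K(X))\to\Sp(K(X)/2)$. The
principal congruence subgroup of level $2$ is in turn transitive on the
primitive vectors of each residue class.
\end{proof}

Let us turn to the examples. Put $m=4k\geq4$ and let $B$ be the blow-up
of $\IP^m$ in a point, with exceptional divisor $E\cong\IP^{m-1}$ and
hyperplane class $H$. The line bundle $L:=\omega_B^{-1}$ is very ample.
Sections $g_4\in H^0(B,L^4)$ and $g_6\in H^0(B,L^6)$ define a
Weierstrass fibration
$$\pi:X\to B,\qquad y^2=x^3+g_4x+g_6,$$
with zero section $s:B\to X$. It is smooth for general $g_4,g_6$ by
Bertini's theorem. The canonical bundle of $X$ is trivial, the normal
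bundle of $s$ is $\omega_B$, and
\begin{equation}\label{direct}
\pi_*\ko_X\cong\ko_B\oplus\omega_B[-1].
\end{equation}
In particular $H^*(X,\ko_X)\cong H^*(S^n,\IC)$ with $n=m+1$. We show in
the appendix that $X$ is simply connected, so its holonomy is
${\rm SU}(n)$.

\begin{theorem}\label{image}
For every smooth $X$ as above, $K(X)$ has rank $16k$ and the conclusions
of Proposition \ref{criterion} hold. If $X$ is very general, the image
of $\Aut\Db(X)$ in ${\rm GL}(H^*(X,\IQ))$ is
$\Sp(K(X),q)\times\{\pm1\}$.
\end{theorem}

The spherical objects we need come from exceptional objects on $B$, by
two constructions of the kind found in \cite{ST}.

\begin{lemma}\label{lift}
For $e,f\in\Db(B)$ one has $\chi(\pi^*e,s_*f)=\chi(e,f)$ and
$$\chi(\pi^*e,\pi^*f)=\chi(s_*e,s_*f)=\chi(e,f)-\chi(f,e).$$
If $e$ is exceptional, then $\pi^*e$ and $s_*e$ are spherical.
\end{lemma}

\begin{proof}
The first formula is adjunction. By (\ref{direct}) and the triangle
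$e\otimes\omega_B^{-1}[1]\to s^*s_*e\to e$, each of
$\Ext^*(\pi^*e,\pi^*f)$ and $\Ext^*(s_*e,s_*f)$ lies in a long exact
sequence between
$$\Ext^*(e,f)\quad\text{and}\quad
\Ext^{*-1}(e,f\otimes\omega_B)\cong\Ext^{n-*}(f,e)^*.$$
This gives the other formulae, as $n$ is odd. If $e=f$ is exceptional,
the two terms are one-dimensional, of degrees $0$ and $n\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
By Proposition \ref{topology}, the cohomology of $X$ is torsion free and
$K(X)$ has rank $4m$ and is generated by the classes $[\pi^*e]$ and
$[s_*e]$ with $e\in\Db(B)$. Let $\Delta$ be the set of spherical classes
linked to $[\ko_X]$. We check the two hypotheses of Proposition
\ref{criterion}.

Since $\ko_E(E)\cong\ko_E(-1)$, for a line bundle $M$ on $B$ with
$M|_E\cong\ko_E(c)$ we have
\begin{equation}\label{euler}
\begin{aligned}
\chi(M,\ko_E(i))&=\chi(\ko_E(i-c)),\\
\chi(\ko_E(i),M)&=-\chi(\ko_E(c-i-1)),\\
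\chi(\ko_E(i),\ko_E(j))&=\chi(\ko_E(j-i))-\chi(\ko_E(j-i-1)).
\end{aligned}
\end{equation}
All line bundles on $B$ and all sheaves $\ko_E(i)$ are exceptional.

For exceptional $e$, Lemma \ref{lift} shows that $[\pi^*e]$ and $[s_*e]$
are linked. If $f$ is also exceptional and $\chi(e,f)=\pm1$, then these
two classes are linked to $[s_*f]$ and $[\pi^*f]$. By (\ref{euler}),
$$\chi(M,\ko_E(c))=1,\qquad\chi(\ko_E(c-1),M)=-1.$$
Every integer $c$ occurs, for $M=\ko_B(-cE)$. So all $\ko_E(i)$ and all
line bundles are joined to $\ko_B$ by such pairs. Hence $\Delta$
contains $[\pi^*e]$ and $[s_*e]$ for all these objects $e$. The
Grothendieck group of $B$ is generated by the $\ko_B(iH)$ and the
$\ko_E(i)$, so $\Delta$ generates $K(X)$.

Next put $(e_1,e_2,e_3)=(\ko_E(-1),\ko_B,\ko_E)$. By (\ref{euler}),
$$\big(\chi(e_i,e_j)\big)=
\begin{pmatrix}1&-1&m-1\\0&1&1\\0&0&1\end{pmatrix}.$$
Let $a_i=[\pi^*e_i]$ and $b_i=[s_*e_i]$. As $m$ is even, Lemma
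\ref{lift} shows that $\chi(a_i,a_j)$ and $\chi(b_i,b_j)$ are odd for
$i\neq j$, and that $\chi(a_i,b_j)$ is odd exactly for $i\leq j$. These
rules give the following graph of odd products:
$$\begin{array}{c}
(a_3+b_2+b_3)\ \text{---}\ a_1\ \text{---}\
\begin{array}[t]{c}(a_1+a_2)\\|\\(b_1+b_3)\end{array}
\ \text{---}\ (a_2+a_3)\ \text{---}\ (a_1+a_3+b_1).
\end{array}$$
If $u,v\in\Delta$ have odd product, then $T_u(v)\in\Delta$ is congruent
to $u+v$ modulo $2$. So the image of $\Delta$ in $K(X)/2$ contains
$a_i+a_j$ and $b_i+b_j$ for $i\neq j$. It also contains the two ends of
the long row, because $\chi(a_3,b_2+b_3)$ and $\chi(a_1+a_3,b_1)$ are
odd. Thus $\Delta$ contains an $E_6$ modulo $2$, and Proposition
\ref{criterion} applies.

Finally let $X$ be very general. Its odd cohomology is $H^n(X,\IQ)$, on
which an autoequivalence acts preserving the Hodge decomposition and the
intersection form. By Proposition \ref{generic} this action is $\pm1$.
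So the image of $\Aut\Db(X)$ lies in $\Sp(K(X),q)\times\{\pm1\}$. The
spherical twists generate the first factor. The involution
$\iota:y\mapsto-y$ commutes with $\pi$ and fixes $s$, so it acts
trivially on $K(X)$. It acts by $-1$ on $H^n(X,\IQ)$, because $X/\iota$
is a $\IP^1$-bundle over $B$ and has no odd cohomology. This gives the
second factor.
\end{proof}

\section{Appendix}

Here we prove the two facts about the Weierstrass fibrations
$\pi:X\to B$ that were used above. Both are applications of Lefschetz
theory. Let $T$ be the total space of $L^2\oplus L^3$, so that
$X^\circ:=X\setminus s(B)$ is a hypersurface in $T$. Let
$P:=H^0(B,L^4)\oplus H^0(B,L^6)$ be the parameter space and $\kx\to P$
the universal fibration. Recall that $H^*(B,\IZ)$ is free of rank $2m$
and generated by algebraic cycles.

\begin{proposition}\label{topology}
If $X$ is smooth, then it is simply connected and $H^*(X,\IZ)$ is
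torsion free. The only odd cohomology is in degree $n$, and
\begin{equation}\label{even}
H^{2i}(X,\IZ)=\pi^*H^{2i}(B,\IZ)\oplus s_*H^{2i-2}(B,\IZ).
\end{equation}
The group $K(X)$ is generated by the classes $[\pi^*e]$ and $[s_*e]$
with $e\in\Db(B)$.
\end{proposition}

\begin{proof}
The smooth members form a connected family, so we may take $X$ general.
Consider the linear system on $T$ spanned by $y^2$, $x^3$,
$x\cdot H^0(B,L^4)$ and $H^0(B,L^6)$. It defines a morphism to
projective space with finite fibres. After rescaling $x$ and $y$, its
general member is of the form $X^\circ$. The Lefschetz theorem for
smooth varieties with a quasi-finite map to projective space
\cite[II.1.2]{GM} says that the pair $(T,X^\circ)$ is $n$-connected. In
particular $X^\circ$, and hence $X$, is simply connected. Moreover
$H^i(X^\circ,\IZ)\cong H^i(B,\IZ)$ for $i<n$, and $H^n(X^\circ,\IZ)$ is
torsion free because $H_{n-1}(X^\circ,\IZ)\cong H_{n-1}(B,\IZ)$ is.

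As $\pi_*s_*={\rm id}$, the Gysin sequence breaks into short exact
sequences
$$0\to H^{i-2}(B,\IZ)\xrightarrow{\ s_*\ }H^i(X,\IZ)\to
H^i(X^\circ,\IZ)\to0.$$
So $H^i(X,\IZ)$ is torsion free for $i\leq n$ and zero for odd $i<n$,
and (\ref{even}) holds for $2i<n$. Poincar\'e duality extends the first
two statements to the remaining degrees. In complementary degrees
$$\pi^*u\cdot\pi^*v=0,\qquad\pi^*u\cdot s_*v=u\cdot v.$$
Hence the right hand sides of (\ref{even}) for $i$ and $n-i$ are paired
unimodularly, which proves (\ref{even}) for $2i>n$.

The Atiyah--Hirzebruch spectral sequence degenerates, so $K(X)$ has a
filtration with graded pieces $H^{2i}(X,\IZ)$. For a subvariety
$Z\subset B$ the leading terms of $[\pi^*\ko_Z]$ and $[s_*\ko_Z]$ are
$\pi^*[Z]$ and $s_*[Z]$. By (\ref{even}) these generate all graded
pieces.
\end{proof}

\begin{proposition}\label{generic}
If $X$ is very general, then the only automorphisms of the Hodge
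structure $H^n(X,\IQ)$ which preserve the intersection form are $\pm1$.
\end{proposition}

\begin{proof}
We first describe the monodromy. The singular points of a member of the
family lie in $y=0$ and are the singular points of the hypersurface
$f:=x^3+g_4x+g_6=0$ in the total space of $L^2$. Being singular at a
given point imposes $m+2$ independent affine conditions on $(g_4,g_6)$.
So the pairs consisting of a member and a singular point of it form an
irreducible variety of dimension $\dim P-1$.

Take a general such pair, with singular point over $p\in B$. There
$\partial^2f/\partial x^2=6x\neq0$. We are free to add to $g_6$ any
section vanishing to order two at $p$. Since $L$ is very ample, these
sections realize all quadratic terms at $p$ and have no common zero
other than $p$. So the singular point is an ordinary double point, and
by Bertini's theorem there is no singular point over $B\setminus\{p\}$.
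There is no second one over $p$, since a cubic has at most one multiple
root.

Thus the discriminant is an irreducible hypersurface in the affine space
$P$, and its general point corresponds to a variety with a single node.
The fundamental group of its complement is generated by the conjugates
of one meridian. By the Picard--Lefschetz formula, the monodromy group
$G$ on $H^n(X,\IQ)$ is therefore generated by the transvections in a set
$\Sigma$ of vanishing cycles which is a single $G$-orbit.

The total space $\kx$ is smooth. It is the union of the section
$B\times P$ and a bundle of affine spaces over $T$, so it has no odd
cohomology. By the global invariant cycle theorem \cite[4.1.1]{De1},
$H^n(X,\IQ)$ has no non-zero $G$-invariants. The orthogonal complement
of $\Sigma$ consists of invariants, so $\Sigma$ spans $H^n(X,\IQ)$.

Join two elements of $\Sigma$ if their product is non-zero. The
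transvection in $\delta\in\Sigma$ preserves the component of $\delta$ in
this graph and fixes all other components pointwise. As $G$ is
transitive on $\Sigma$, the graph is connected.

For very general $X$, a subgroup of finite index in $G$ is contained in
the Mumford--Tate group \cite[Prop.\ 7.5]{De2}. So a Hodge isometry
$\varphi$ commutes with a non-trivial power of the transvection in each
$\delta\in\Sigma$, which forces $\varphi(\delta)=\pm\delta$. The sign is
the same for two cycles with non-zero product. It is therefore constant
on $\Sigma$, and $\varphi=\pm1$.
\end{proof}

\begin{thebibliography}{HLOY}

\bibitem[Ab]{Ab} R.~Abuaf, \emph{Hirzebruch signature theorem on
Hochschild homology, with applications to derived invariance of Hodge
numbers}, arXiv:2609.08917.

\bibitem[At]{At} M.~Atiyah, \emph{Riemann surfaces and spin structures},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 4 (1971).

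\bibitem[AR]{AR} M.~Atiyah, E.~Rees, \emph{Vector bundles on projective
3-space}, Invent.\ Math.\ 35 (1976).

\bibitem[AS]{AS} M.~Atiyah, I.~Singer, \emph{The index of elliptic
operators V}, Ann.\ of Math.\ 93 (1971).

\bibitem[Be]{Be} A.~Beauville, \emph{Le groupe de monodromie des
familles universelles d'hypersurfaces et d'intersections compl\`etes},
Lecture Notes in Math.\ 1194, Springer (1986).

\bibitem[Bk]{Bk} T.~Beckmann, \emph{Atomic objects on hyper-K\"ahler
manifolds}, arXiv:2202.01184.

\bibitem[Ca]{Ca} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing II: the
Hochschild--Kostant--Rosenberg isomorphism}, Adv.\ Math.\ 194 (2005).

\bibitem[De1]{De1} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ.\
Math.\ IH\'ES 40 (1971).

\bibitem[De2]{De2} P.~Deligne, \emph{La conjecture de Weil pour les
surfaces K3}, Invent.\ Math.\ 15 (1972).

\bibitem[DMW]{DMW} D.-E.~Diaconescu, G.~Moore, E.~Witten, \emph{$E_8$
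gauge theory, and a derivation of K-theory from M-theory}, Adv.\ Theor.\
Math.\ Phys.\ 6 (2002).

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse
theory}, Springer (1988).

\bibitem[HLOY]{HLOY} S.~Hosono, B.~Lian, K.~Oguiso, S.-T.~Yau,
\emph{Autoequivalences of derived category of a K3 surface and monodromy
transformations}, J.\ Algebraic Geom.\ 13 (2004).

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`i, P.~Stellari, \emph{Derived
equivalences of K3 surfaces and orientation}, Duke Math.\ J.\ 149
(2009).

\bibitem[HT]{HT} D.~Huybrechts, R.~Thomas, \emph{$\IP$-objects and
autoequivalences of derived categories}, Math.\ Res.\ Lett.\ 13 (2006).

\bibitem[Ja]{Ja} W.~Janssen, \emph{Skew-symmetric vanishing lattices and
their monodromy groups}, Math.\ Ann.\ 266 (1983); part II, Math.\ Ann.\
272 (1985).

\bibitem[Ka]{Ka} S.~Katz, \emph{On the finiteness of rational curves on
quintic threefolds}, Compositio Math.\ 60 (1986).

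\bibitem[Ke]{Ke} G.~Kempf, \emph{Deformations of semi-Euler
characteristics}, Amer.\ J.\ Math.\ 114 (1992).

\bibitem[Ku]{Ku} S.~Kuleshov, \emph{An existence theorem for exceptional
bundles on K3 surfaces}, Math.\ USSR Izv.\ 34 (1990).

\bibitem[LMP]{LMP} G.~Lusztig, J.~Milnor, F.~Peterson,
\emph{Semi-characteristics and cobordism}, Topology 8 (1969).

\bibitem[Pl]{Pl} D.~Ploog, \emph{Groups of autoequivalences of derived
categories of smooth projective varieties}, PhD thesis, FU Berlin
(2005).

\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on
derived categories of coherent sheaves}, Duke Math.\ J.\ 108 (2001).

\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Diffeomorphisms and families of
Fourier--Mukai transforms in mirror symmetry}, in: Applications of
algebraic geometry to coding theory, physics and computation, Kluwer
(2001).

\bibitem[Wi]{Wi} E.~Witten, \emph{Duality relations among topological
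effects in string theory}, J.\ High Energy Phys.\ 05 (2000), 031.

\end{thebibliography}

\end{document}
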